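\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Su}{\mathrm{Su}}
\newcommand{\BSu}{\mathrm{BSu}}
\newcommand{\TSu}{\mathrm{TSu}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\op}[1]{\mathit{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\free}[1]{\cP\langle #1\rangle}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ve}{\varepsilon}
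\newcommand{\slot}{\{\ast\}}

\begin{document}

\title[Successors and Segre products]{Successors of operads, Segre products and Rota-Baxter operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two successors of a binary quadratic operad $\cP$ are known to be its Manin black products with the pre-Lie and PostLie operads. They also act on functions from words to $\cP$. This paper determines exactly when that action is faithful, so that the black products become Segre products with the Zinbiel and commutative tridendriform operads. The answer is a linear-algebra condition on the compositions of $\cP$, valid for any connected operad over any field. The same condition governs, arity by arity, both successors, all their iterates, and the standard models of Rota-Baxter $\cP$-algebras of both weights. Examples are given on both sides of the criterion.
\end{abstract}

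\keywords{operad, successor, Manin product, Segre product, Rota-Baxter operator, Zinbiel algebra}

\maketitle
\tableofcontents

\section{Introduction}

Dendriform, tridendriform, Zinbiel and pre-Lie algebras all arise by writing the product of a classical algebra as a sum of several operations. Bai, Bellier, Guo and Ni~\cite{BBGN} turned this procedure into two constructions on a binary operad $\cP$, the bisuccessor and the trisuccessor. For quadratic $\cP$ they identified both with Manin black products~\cite{Va} and mapped them to the operads of Rota-Baxter $\cP$-algebras:
\begin{equation}\label{eq:bbgn}
\op{PreLie}\bullet\cP\cong\BSu(\cP)\to\RB_0(\cP),\qquad
\op{PostLie}\bullet\cP\cong\TSu(\cP)\to\RB_1(\cP).
\end{equation}
The constructions were later extended to operations of any arity~\cite{GK2,PBG}, and the two arrows were shown to be injective~\cite{GK1,GK2}. Other black products have been presented in a similar way~\cite{Ba,BGSW}.

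Every operad in Eq.~\eqref{eq:bbgn} is given by generators and relations, which makes it hard to tell when two expressions are equal. In some cases a concrete model settles this. Free dendriform and tridendriform algebras are realized on permutations and packed words~\cite{LR,NT}. Foissy~\cite{Fo} embedded $\op{Quad}=\BSu(\op{Dend})$ in $\op{Dend}\otimes\op{Dend}$, in his work on a conjecture of Aguiar and Loday~\cite{AL}. Rota~\cite{Ro} realized free commutative Rota-Baxter algebras on sequences, and an associative version appears in~\cite{EGP}.

Such a model can be written down for every $\cP$. For instance, the functions from an interval to a $\cP$-algebra form a $\BSu(\cP)$-algebra under $f\prec g=f\cdot\int g$ and $f\succ g=(\int f)\cdot g$. In operadic terms, there are morphisms to Hadamard products
\[
\BSu(\cP)\to\cP\otimes\op{Zinb},\qquad
\TSu(\cP)\to\cP\otimes\op{ComTriDend},\qquad
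\RB_\lambda(\cP)\to\cP\otimes\RB_\lambda(\op{Com}).
\]
For binary $\cP$, the images of the first two are the suboperads generated in arity two. Dotsenko, Gubarev and Kolesnikov~\cite{DGK} call such a suboperad the {\bf Segre product} $\circ_S$. It was long identified with the Manin white product, but it need not be quadratic~\cite{DGK,KS2}. Injectivity is therefore a question about all arities.

\smallskip

The purpose of this paper is to find all the operads for which these models are faithful. The answer is a property that we call {\bf saturation} (Definition~\ref{de:sat}). It is a finite list of linear conditions in each arity, stated in terms of $\cP$ alone. The simplest of them says that the partial compositions of $\cP$ are injective. The others control operations which are missing from $\cP$ but fall into $\cP$ after a substitution in any one input.

Write $\Su_0=\BSu$, $\Su_1=\TSu$, $W_0=\op{Zinb}$ and $W_1=\op{ComTriDend}$. A nonempty sequence $\Lambda=(\lambda_1,\dots,\lambda_d)$ of zeros and ones gives a morphism
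\[
\iota_\Lambda:\ \Su_\Lambda(\cP):=\Su_{\lambda_d}\cdots\Su_{\lambda_1}(\cP)\longrightarrow\cP\otimes W_{\lambda_1}\otimes\dots\otimes W_{\lambda_d}.
\]

\begin{theorem}\label{thm:main}
Let $\cP$ be an operad over any field $\bfk$, with $\cP(0)=0$ and $\cP(1)=\bfk$, and let $N\geq1$. The following statements are equivalent.
\begin{enumerate}
\item $\cP$ is $N$-saturated.
\item For some $\Lambda$, the morphism $\iota_\Lambda$ is injective in arities $\leq N$.
\item For every $\Lambda$, the morphism $\iota_\Lambda$ is injective in arities $\leq N$.
\item $\RB_0(\cP)\to\cP\otimes\RB_0(\op{Com})$ is injective in arities $\leq N$.
\item $\RB_1(\cP)\to\cP\otimes\RB_1(\op{Com})$ is injective in arities $\leq N$.
\end{enumerate}
\end{theorem}

For a binary quadratic operad, the isomorphisms in Eq.~\eqref{eq:bbgn} thus extend, by the natural maps, to
\[
\op{PreLie}\bullet\cP\cong\BSu(\cP)\cong\op{Zinb}\circ_S\cP,\qquad
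\op{PostLie}\bullet\cP\cong\TSu(\cP)\cong\op{ComTriDend}\circ_S\cP
\]
exactly when $\cP$ is $N$-saturated for all $N$. If one of these models is faithful, then so are all of them and all their iterates. If one fails, then they all fail for the first time in the same arity. The criterion is recursive, and examples show that it does not reduce to its simplest part. We do not describe the kernels when it fails.

The main step is a freeness theorem for algebras of functions that are closed under differentiation. Its proof is modeled on the Hopf-Leray theorem and on Ostrowski's argument for the algebraic independence of integrals~\cite{Os}. It contains the freeness of free dendriform algebras as associative algebras~\cite{LR} and of free pre-Lie algebras as Lie algebras~\cite{Ch}, in multilinear form. We also use the doubling construction of Gubarev and Kolesnikov~\cite{GK1,GK2}.

\smallskip

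The paper is arranged as follows. Section~\ref{sec:words} recalls the successors and describes their action on functions on words. Section~\ref{sec:sat} introduces saturation and proves the freeness theorem. The equivalence of (a), (b) and (c) is established in Section~\ref{sec:segre} and applied to Manin products. Section~\ref{sec:rb} treats (d) and (e). Examples are collected in the Appendix.

\section{Successors and functions on words}\label{sec:words}

This section sets up the morphisms $\iota_\Lambda$. All through the paper, $\cP$ is an operad with $\cP(0)=0$ and $\cP(1)=\bfk$, and $\cP(I)$ is its space of operations with inputs labeled by a finite set $I$. We put $[m]=\{1,\dots,m\}$.

\subsection{The successors of an operad}

Let $\lambda\in\{0,1\}$. A {\bf $\lambda$-letter} is a one-element set if $\lambda=0$, and a nonempty finite set if $\lambda=1$.

\begin{defn}
The operad $\Su_\lambda(\cP)$ is generated by symbols $p_J$, where $p\in\cP(I)$ and $J\subseteq I$ is a $\lambda$-letter. They are linear in $p$, compatible with relabeling, and subject to $\id_J=\id$ and
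\begin{equation}\label{eq:su}
(p\circ_\ast q)_J=
\begin{cases}
p_{(J\sm B)\sqcup\slot}\circ_\ast q_{J\cap B}, & J\cap B\neq\emptyset,\\
p_J\circ_\ast\sum_K q_K, & J\cap B=\emptyset,
\end{cases}
\end{equation}
for $p\in\cP(I\sqcup\slot)$ and $q\in\cP(B)$. The sum is over the $\lambda$-letters $K\subseteq B$.
\end{defn}

For binary $\cP$, expanding a tree by Eq.~\eqref{eq:su} gives the relabeling along paths of~\cite[Section~2.1]{BBGN}. Hence $\Su_0(\cP)=\BSu(\cP)$ and $\Su_1(\cP)=\TSu(\cP)$. For the general case see~\cite{GK2,PBG}.

By Eq.~\eqref{eq:su}, the map $p\mapsto\sum_Jp_J$ is a morphism $\cP\to\Su_\lambda(\cP)$. We use it to regard a $\Su_\lambda(\cP)$-algebra $V$ as a $\cP$-algebra. The same equation shows that this structure extends to the {\bf double} $V\oplus V\ve$: if the arguments carrying $\ve$ form a nonempty set $J$, then their product under $p$ is $p_J(v_1,\dots,v_m)\ve$ when $J$ is a letter, and zero otherwise.

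The operad $\Su_\Lambda(\cP)$ is generated by operations $p_\bJ$, where $\bJ=(J_1,\dots,J_d)$ and $J_e$ is a $\lambda_e$-letter. Doubling a $\Su_\Lambda(\cP)$-algebra $V$ $d$ times gives a $\cP$-algebra $\bigoplus_{T\subseteq[d]}V\ve^T$ with
\begin{equation}\label{eq:double}
p(v_1\ve^{T_1},\dots,v_m\ve^{T_m})=\sum_\bJ p_\bJ(v_1,\dots,v_m)\,\ve^T,\qquad T=T_1\cup\dots\cup T_m.
\end{equation}
The sum is over the tuples of letters such that $J_e=\{l\mid e\in T_l\}$ for all $e\in T$.

\subsection{Multilinear algebras}

Fix a set $\Omega$ of $N$ variables. From now on $I,B,C$ denote subsets of $\Omega$. A {\bf multilinear $\cP$-algebra} is a $\cP$-algebra $A=\bigoplus_{I\neq\emptyset}A(I)$ in which a product of elements of pairwise disjoint degrees has their union as degree, and all other products vanish. We write $A^+$ for the span of the products of at least two elements, and $\free Z$ for the free multilinear algebra on a graded space $Z$.

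The free multilinear algebra on generators $x_i$ of degree $\{i\}$ is $\bigoplus_I\cP(I)$. So injectivity of an operad morphism in arities $\leq N$ can be tested on these algebras. For $p\in\cP([m]\sqcup C)$, the notation $p(a_1,\dots,a_m,x_C)$ means that $x_c$ is placed in each input $c\in C$.

\subsection{Functions on words}

A {\bf $\lambda$-word} on $I$ is a sequence of disjoint $\lambda$-letters with union $I$. Its restriction $w|_B$ is obtained by intersecting the letters with $B$ and deleting the empty ones. Let $W_\lambda(I)$ be the space of functions on the $\lambda$-words on $I$. With the product $(ab)(w)=a(w|_{I_1})\,b(w|_{I_2})$, for $a$ and $b$ of degrees $I_1$ and $I_2$, this is the multilinear shuffle or quasi-shuffle algebra.

Let $V$ be a multilinear $\cP$-algebra. The spaces $V(I)\otimes W_\lambda(I)$ of $V$-valued functions on words form a $\Su_\lambda(\cP)$-algebra. For $f_l$ of degree $I_l$, the operations are
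\begin{equation}\label{eq:model}
p_J(f_1,\dots,f_m)(w)=
\begin{cases}
p\big(f_1(w|_{I_1}),\dots,f_m(w|_{I_m})\big), & J=\{l\mid I_l\text{ meets the last letter of }w\},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
The relations~\eqref{eq:su} are immediate. For $\cP=\op{Com}$ we get the known descriptions $W_0=\op{Zinb}=\Su_0(\op{Com})$ and $W_1=\op{ComTriDend}=\Su_1(\op{Com})$~\cite{Lo1,Lo2}. In general we get the morphism $\iota_\lambda:\Su_\lambda(\cP)\to\cP\otimes W_\lambda$. Its iterate $\iota_\Lambda$ takes values in functions on $d$-tuples of words, and $p_\bJ$ acts by Eq.~\eqref{eq:model} with the condition imposed on each word.

\begin{lemma}\label{le:first}
If $\iota_\Lambda$ is injective in arities $\leq N$, then so is $\iota_{\lambda_1}$.
\end{lemma}

\begin{proof}
For any operad $\mathcal Q$, the composite $\mathcal Q\to\Su_\lambda(\mathcal Q)\to\mathcal Q\otimes W_\lambda$ sends $q$ to the constant function $q$. Hence $\Su_{\lambda_1}(\cP)$ embeds in $\Su_\Lambda(\cP)$, and $\iota_\Lambda$ restricts on it to $\iota_{\lambda_1}\otimes1\otimes\dots\otimes1$.
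\end{proof}

\section{Saturated operads}\label{sec:sat}

We now state the criterion and prove the freeness theorem, first in a graded setting and then by passing to leading terms.

\subsection{The definition}

A {\bf partition} is a set $\pi$ of disjoint nonempty subsets of $\Omega$, called blocks. Their union is denoted by $\ul\pi$, and $\pi\sm B$ is $\pi$ with the block $B$ removed.

Suppose that subspaces $V(\sigma)\subseteq\cP(\ul\sigma)$ are given for the nonempty subsets $\sigma\subseteq\pi$, and let $C$ be disjoint from $\ul\pi$. We denote by $V(\pi;C)\subseteq\cP(\ul\pi\sqcup C)$ the span of the elements
\[
p(v_1,\dots,v_m,x_C),\qquad \pi=\sigma_1\sqcup\dots\sqcup\sigma_m,\quad v_l\in V(\sigma_l),\quad p\in\cP([m]\sqcup C).
\]
In particular $V(\emptyset;C)=\cP(C)$. Let $V^+(\pi;C)$ be the span of those with $m\geq2$, and put $V^+(\pi)=V^+(\pi;\emptyset)$. By induction on the number of blocks, define
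\begin{equation}\label{eq:phi}
\Phi(\pi):=\bigcap_{B\in\pi}\Phi(\pi\sm B;B)\ \subseteq\ \cP(\ul\pi).
\end{equation}
Applying this definition to the factor that contains $B$, we find
\begin{equation}\label{eq:mono}
\Phi(\pi;C)\subseteq\Phi(\pi\sm B;C\sqcup B),\qquad B\in\pi.
\end{equation}
In particular $\Phi^+(\pi)\subseteq\Phi(\pi)$.

\begin{defn}\label{de:sat}
The operad $\cP$ is {\bf $N$-saturated} if, for every nonempty partition $\pi$ and every $C\subseteq\Omega\sm\ul\pi$, the surjection given by composition
\begin{equation}\label{eq:sat}
\cP(C\sqcup\slot)\otimes\frac{\Phi(\pi)}{\Phi^+(\pi)}\longrightarrow\frac{\Phi(\pi;C)}{\Phi^+(\pi;C)}
\end{equation}
is injective. It is {\bf saturated} if it is $N$-saturated for all $N$.
\end{defn}

For one block we have $\Phi(\{B\})=\cP(B)$, and the condition says that $\cP(C\sqcup\slot)\otimes\cP(B)\to\cP(B\sqcup C)$ is injective. We call $\cP$ {\bf cancellative} if this always holds. For two blocks, $\Phi(\{B,B'\})$ consists of the operations that factor through an operation on $B$ and also through an operation on $B'$. The subspace $\Phi^+$ consists of those that factor through both at once. The condition is empty when $\pi$ has several blocks and one of them, $B$, is a singleton, since then $\Phi(\pi\sm B;B)\subseteq\Phi^+(\pi)$.

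We write $(H_n)$ for the statement that the map~\eqref{eq:sat} is injective whenever $|\ul\pi|<n$.

\subsection{Stable families}

Let a vector space $L(B)$ be given for each nonempty $B$. Put
\[
L(\pi)=\bigotimes_{B\in\pi}L(B),\qquad E(\pi;C)=\cP(\ul\pi\sqcup C)\otimes L(\pi),\qquad\Phi_L(\pi)=\Phi(\pi)\otimes L(\pi).
\]
The notations $V(\pi;C)$ and $V^+(\pi;C)$ extend to subspaces $V(\sigma)\subseteq E(\sigma;\emptyset)$. For abstract spaces $Y(\sigma)$, we write $\free Y(\pi;C)$ and $\free Y^+(\pi;C)$ for the corresponding spaces of formal expressions $p(y_1,\dots,y_m,x_C)$ in the free algebra.

A linear form $\xi$ on $L(B)$, with $B\in\pi$, gives a {\bf contraction} $c_\xi:E(\pi;C)\to E(\pi\sm B;C\sqcup B)$. On a product, it acts on the factor that contains $B$. A family of subspaces $A(\sigma)\subseteq\Phi_L(\sigma)$ is called {\bf stable} if
\[
A^+(\sigma)\subseteq A(\sigma)\quad\text{and}\quad c_\xi A(\sigma)\subseteq A(\sigma\sm B;B)
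\]
for all $\sigma$, $B\in\sigma$ and $\xi$. Then $c_\xi A(\pi;C)\subseteq A(\pi\sm B;C\sqcup B)$. The families $0$ and $\Phi_L$ are stable.

\begin{lemma}\label{le:stable}
Assume $(H_n)$. Let $A$ be a stable family, given for $|\ul\sigma|\leq n$, and let $Y_1(\sigma)$ be a complement of $A^+(\sigma)$ in $A(\sigma)$. Let $|\ul\pi|\leq n$.
\begin{enumerate}
\item We have $A(\pi)\cap\Phi_L^+(\pi)=A^+(\pi)$.
\item The evaluation $\free{Y_1}(\pi;C)\to E(\pi;C)$ is injective on $\free{Y_1}^+(\pi;C)$. It is injective if $|\ul\pi|<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of blocks of $\pi$, for all $A$ and $Y_1$ at once. For $\emptyset\neq\sigma\subsetneq\pi$, Item~(a) lets us extend $Y_1(\sigma)$ to a complement $Y(\sigma)=Y_1(\sigma)\oplus Y_2(\sigma)$ of $\Phi_L^+(\sigma)$ in $\Phi_L(\sigma)$. We claim that
\begin{center}
if the value of $r\in\free Y^+(\pi;C)$ lies in $A(\pi;C)$, then $r\in\free{Y_1}^+(\pi;C)$.
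\end{center}
After subtracting the monomials in $Y_1$ alone, we may assume that every monomial of $r$ has a factor in $Y_2$. Suppose that $r\neq0$. Among the $\sigma$ for which $Y_2(\sigma)$ occurs in $r$, choose one with the most blocks, and write
\[
r=\sum_au_a\circ_\ast y_a+r'.
\]
Here the $y_a\in Y_2(\sigma)$ are linearly independent, the $u_a\in\free Y(\pi\sm\sigma;C\sqcup\slot)$ are nonzero, and $r'$ has no factor in $Y_2(\sigma)$. We may take $\ast$ to be a variable in $\ul\sigma$.

Let $c$ be a composite of contractions, one for each block of $\pi\sm\sigma$, and put $C'=C\sqcup\ul{\pi\sm\sigma}$. By $(H_n)$,
\[
\Phi_L(\sigma;C')=\Phi_L^+(\sigma;C')\oplus\big(\cP(C'\sqcup\slot)\otimes Y_1(\sigma)\big)\oplus\big(\cP(C'\sqcup\slot)\otimes Y_2(\sigma)\big).
\]
The space $A(\sigma;C')$ lies in the sum of the first two summands, and it contains $c(r)$. Now consider a monomial of $r'$. If at least two of its factors involve blocks of $\sigma$, then $c$ sends it to the first summand. Otherwise one factor involves all of $\sigma$. By the choice of $\sigma$ this factor is in $Y_1$, so $c$ sends the monomial to $A(\sigma;C')$.

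Projecting to the third summand, we get $\sum_ac(u_a)\otimes y_a=0$. Thus $c(u_a)=0$ for every $c$, and the value of $u_a$ is zero. By the induction hypothesis~(b) for the family $\Phi_L$, we have $u_a=0$. This contradiction proves the claim.

Item~(a) follows, because every element of $\Phi_L^+(\pi)$ is the value of an element of $\free Y^+(\pi;\emptyset)$. The claim for the zero family, with the same $Y$, shows that evaluation is injective on $\free Y^+(\pi;C)$. This gives the first part of~(b). If $|\ul\pi|<n$, then~(a) and $(H_n)$ show that $\cP(C\sqcup\slot)\otimes Y_1(\pi)$ injects modulo $\Phi_L^+(\pi;C)$. This gives the second part.
\end{proof}

\subsection{Closed subalgebras}

Let $\cO=\bigoplus_I\cO(I)$ be a commutative multilinear algebra with a unit adjoined in degree $\emptyset$, so that $\cO(\emptyset)=\bfk$. Let $\cO^+$ be the span of the products of two elements of nonempty degrees. Put
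\[
G(I;C)=\cP(I\sqcup C)\otimes\cO(I).
\]
We think of $G(I;C)$ as a space of functions in which the variables in $C$ are constants. The spaces $G(I;\emptyset)$ form a multilinear $\cP$-algebra $\cP\otimes\cO$. For a graded subalgebra $A$ of it, let $A(I;C)\subseteq G(I;C)$ be spanned by the elements $p(a_1,\dots,a_m,x_C)$ with $a_l\in A$.

A {\bf derivation along $B\neq\emptyset$} is a family of linear maps $\partial:\cO(I)\to\cO(I\sm B)$, for $I\supseteq B$, such that $\partial(ab)=(\partial a)b$ if $B$ lies in the degree of $a$, and $\partial(ab)=0$ if $B$ meets both degrees. It induces maps $G(I;C)\to G(I\sm B;C\sqcup B)$.

\begin{defn}
Let $A$ be a graded subalgebra of $\cP\otimes\cO$.
\begin{enumerate}
\item $A$ is {\bf closed} if, for every $B\neq\emptyset$, every linear form $\xi$ on $\cO(B)$ that vanishes on $\cO^+(B)$ extends to a derivation $\partial_\xi$ along $B$ with $\partial_\xi A(I)\subseteq A(I\sm B;B)$ for all $I\supseteq B$.
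\item $A$ is {\bf free with constants} if it has a graded generating subspace $Z$ such that the evaluation $\free Z(I;C)\to G(I;C)$ is injective for all $I$ and $C$.
\end{enumerate}
\end{defn}

Let $A$ be closed, and choose a complement $L(B)$ of $\cO^+(B)$ in $\cO(B)$. Multiplication maps $\bigoplus_{\ul\pi=I}L(\pi)$ onto $\cO(I)$. On $L(\pi)$, the derivation $\partial_\xi$ acts as $c_\xi$ if $B\in\pi$, and as zero if no block contains $B$. In the remaining case, it produces products of at least as many factors as $\pi$ has blocks.

It follows that multiplication is also injective. Indeed, in a nontrivial relation choose a partition $\pi$ with the fewest blocks, and apply one derivation along each of its blocks. Each derivation lowers the number of factors by at most one, so all other partitions are killed. Hence the $\pi$-component of the relation is zero, a contradiction. We conclude that $G(I;C)=\bigoplus_{\ul\pi=I}E(\pi;C)$.

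Order the partitions of $I$ by increasing number of blocks. Break ties lexicographically, using a fixed enumeration of the subsets of $\Omega$. Then $\pi<\pi'$ if and only if $\pi\sqcup\sigma<\pi'\sqcup\sigma$. The {\bf leading term} $\lt(f)$ of a nonzero $f\in G(I;C)$ is its nonzero component with the least partition $\pi$. We have two rules.
\begin{itemize}
\item If $p(\lt f_1,\dots,\lt f_m,x_C)$ is nonzero, it is the leading term of $p(f_1,\dots,f_m,x_C)$.
\item If $B\in\pi$ and $c_\xi(\lt f)$ is nonzero, it is the leading term of $\partial_\xi f$.
\end{itemize}

\begin{theorem}\label{thm:free}
Let $A$ be a closed subalgebra of $\cP\otimes\cO$.
\begin{enumerate}
\item If $(H_n)$ holds and $|I|\leq n$, then the leading term of any nonzero element of $A^+(I)$ lies in $\Phi_L^+(\pi)$ for some $\pi$.
\item If $\cP$ is $N$-saturated, then $A$ is free with constants.
\end{enumerate}
\end{theorem}

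\begin{proof}
Let $\bar A(\pi)\subseteq E(\pi;\emptyset)$ consist of zero and of the leading terms of elements of $A$ that lie there. By the first rule, $\bar A^+(\pi)\subseteq\bar A(\pi)$. Choose complements $Y_1(\pi)$, lift their bases to $A$, and let $Z$ be the span of the lifts. Successive subtraction of leading terms shows that $Z$ generates $A$.

Take a nonzero $r\in\free Z(I;C)$, and let $\pi$ be the least partition occurring in it. The $\pi$-component of its value is the value of a nonzero element of $\free{Y_1}(\pi;C)$, and no smaller partition occurs. So suppose that evaluation is injective on $\free{Y_1}(\pi;C)$ for all partitions $\pi$ of $I$. Then it is injective on $\free Z(I;C)$, and the leading terms of $A(I;C)$ lie in the spaces $\bar A(\pi;C)$. The same statement holds with the superscript $+$.

Assume $(H_n)$. We show by induction on $j\leq n$ that $\bar A$ is a stable family in the range $|\ul\pi|\leq j$. Let $f\in A(I)$, with $|I|=j$, have leading partition $\pi$, and let $B\in\pi$. By Lemma~\ref{le:stable}(b), the induction hypothesis and the previous paragraph, the leading terms of $A(I\sm B;B)$ lie in the spaces $\bar A(\,\cdot\,;B)$. Since $\partial_\xi f\in A(I\sm B;B)$, the second rule gives
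\[
c_\xi(\lt f)\in\bar A(\pi\sm B;B)\subseteq\Phi_L(\pi\sm B;B).
\]
This holds for all $B$ and $\xi$, so $\lt f\in\Phi_L(\pi)$ by Eq.~\eqref{eq:phi}. The induction is complete.

Item~(a) now follows from the first part of Lemma~\ref{le:stable}(b). Item~(b) follows from the second part, with $n=N+1$.
\end{proof}

\section{Successors, Manin black products and Segre products}\label{sec:segre}

In this section we prove that (a), (b) and (c) of Theorem~\ref{thm:main} are equivalent, and then turn to binary quadratic operads.

\subsection{Saturation implies faithfulness}

\begin{theorem}\label{thm:suff}
If $\cP$ is $N$-saturated, then every $\iota_\Lambda$ is injective in arities $\leq N$.
\end{theorem}

Let $F$ be the free multilinear $\Su_\Lambda(\cP)$-algebra on the $x_i$. We first represent its $d$-fold double by a closed subalgebra.

A {\bf state} on $I$ is a family $u=(S_e,w_e)_{e\in[d]}$, where $S_e\subseteq I$ and $w_e$ is a $\lambda_e$-word on $I\sm S_e$. States can be restricted to subsets. States on disjoint sets can be concatenated, by taking unions of the sets $S_e$ and concatenating the words. Let $\cO(I)$ be the space of functions on the states on $I$, with the product defined by restriction as for $W_\lambda$.

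For $f\in F(I)$ and $T\subseteq[d]$, define $f^T\in\cP(I)\otimes\cO(I)$ by
\[
f^T(u)=\iota_\Lambda(f)(w_1S_1,\dots,w_dS_d)
\]
if $S_e$ is a $\lambda_e$-letter for $e\in T$ and $S_e=\emptyset$ for $e\notin T$, and by $f^T(u)=0$ otherwise. Here $w\emptyset=w$. Since every nonempty word has a unique last letter, $f^T$ determines $\iota_\Lambda(f)$.

Let $f=p_\bJ(f_1,\dots,f_m)$ with $f_l\in F(I_l)$, and put $T_l=\{e\in T\mid l\in J_e\}$. Eq.~\eqref{eq:model} gives
\begin{equation}\label{eq:chi}
f^T(u)=\chi(u)\;p(f_1^{T_1},\dots,f_m^{T_m})(u).
\end{equation}
Here $\chi(u)=1$ if $J_e=\{l\mid I_l\text{ meets the last letter of }w_e\}$ for all $e\notin T$, and $\chi(u)=0$ otherwise.

\begin{lemma}\label{le:closed}
The subalgebra $A\subseteq\cP\otimes\cO$ generated by all the $f^T$ is closed. The image of $\iota_\lambda$ is a closed subalgebra of $\cP\otimes W_\lambda$.
\end{lemma}

\begin{proof}
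For a state $v$ on $B$, put $(D_va)(u)=a(uv)$. Restriction commutes with concatenation, so for $a_l$ of degree $I_l$ we have
\begin{equation}\label{eq:Dv}
D_v\,p(a_1,\dots,a_m)=p(D_{v|_{B\cap I_1}}a_1,\dots,D_{v|_{B\cap I_m}}a_m).
\end{equation}
A linear form on $\cO(B)$ is given by $\xi(a)=\sum_v\xi_va(v)$. Put $\partial_\xi=\sum_v\xi_vD_v$. If $B$ meets the degrees of both $a$ and $b$, then for fixed $u$ the function $v\mapsto(ab)(uv)$ lies in $\cO^+(B)$. So if $\xi$ vanishes on $\cO^+(B)$, then $\partial_\xi$ is a derivation along $B$ that extends $\xi$.

By Eq.~\eqref{eq:Dv}, it remains to show that $D_vf^T\in A(I\sm B;B)$ for $f\in F(I)$. This is clear if $B=\emptyset$ or $|I|=1$. Otherwise we may take $f=p_\bJ(f_1,\dots,f_m)$ with $m\geq2$. Both sides of Eq.~\eqref{eq:chi} vanish at $uv$ unless the sets $S_e$ are empty for $e\notin T$. In that case the last letters of the corresponding words come from $v$, so $\chi(uv)$ depends only on $v$. Hence $D_vf^T$ is a multiple of $D_v\,p(f_1^{T_1},\dots,f_m^{T_m})$. We conclude by Eq.~\eqref{eq:Dv} and induction on $|I|$.

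The second statement has the same proof, with $d=1$, $T=\emptyset$ and words in place of states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $\cN\subseteq\cP\otimes\cO$ be the ideal of the functions that vanish on every state in which each $S_e$ is empty or a $\lambda_e$-letter. Let $\widehat F=\bigoplus_TF\ve^T$ be the $\cP$-algebra of Eq.~\eqref{eq:double}. Summing Eq.~\eqref{eq:chi} over the letters $J_e$ with $e\notin T$ shows that
\[
\varphi:\widehat F\to A/(A\cap\cN),\qquad f\ve^T\mapsto f^T,
\]
is a morphism of $\cP$-algebras. (When the sum in Eq.~\eqref{eq:double} is empty, the corresponding product in $A$ lies in $\cN$.) It is surjective by the definition of $A$.

Let $2\leq n\leq N$ and suppose that $\iota_\Lambda$ is injective in arities $<n$. The functions $f^T$ with different $T$ have disjoint supports, so $\varphi$ is bijective in degrees of size $<n$. By Lemma~\ref{le:closed} and Theorem~\ref{thm:free}, the algebra $A$ is free on a graded subspace $Z$. Define a morphism $\psi:A\to\widehat F$ by $\psi(z)=\varphi^{-1}(z\bmod\cN)$ on the generators whose degree has size $<n$, and by zero on the others. Then $\psi(f^T)=f\ve^T$ in degrees of size $<n$.

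For $|I|=n$, the space $F(I)$ is spanned by elements $f=p_\bJ(f_1,\dots,f_m)$ with $m\geq2$. Taking $T=[d]$ in Eqs.~\eqref{eq:chi} and~\eqref{eq:double}, we get
\[
\psi(f^{[d]})=p(f_1\ve^{T_1},\dots,f_m\ve^{T_m})=f\ve^{[d]}.
\]
By linearity this holds for all $f\in F(I)$. So $\iota_\Lambda(f)$ determines $f$.
\end{proof}

\subsection{Faithfulness implies saturation}

\begin{theorem}\label{thm:nec}
Let $\lambda\in\{0,1\}$. If $\iota_\lambda$ is injective in arities $\leq N$, then $\cP$ is $N$-saturated.
\end{theorem}

Now let $F$ be the free multilinear $\Su_\lambda(\cP)$-algebra on the $x_i$, and take $\cO=W_\lambda$. Let $\mathbb F$ be the coproduct of the $\cP$-algebra $F$ with the free multilinear $\cP$-algebra on new generators $y_i$ of degree $\{i\}$. Denote by $\mathbb F(I;C)$ its component of degree $I$ in $F$ and of degree $C$ in the $y_i$. The next lemma adapts the description of a free pre-Lie algebra as a free module over its Lie algebra~\cite{CL}.

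\begin{lemma}\label{le:const}
If $\iota_\lambda$ is injective in arities $\leq N$ and $C\neq\emptyset$, then the map $\mathbb F(I;C)\to G(I;C)$ given by $\iota_\lambda$ and $y_i\mapsto x_i$ is injective.
\end{lemma}

\begin{proof}
Let $M$ be the sum of the components $\mathbb F(I;C)$ for which $C$ is a letter. If $\lambda=0$, we compute products with elements of $M$ modulo the components with $|C|\geq2$. The morphism $\mathbb F\to F\oplus F\ve$ that fixes $F$ and sends $y_i$ to $x_i\ve$ restricts to a map $\mu\mapsto\bar\mu\ve$ on $M$. Define
\[
p_J(\mu_1,\dots,\mu_m)=p(\mu_1',\dots,\mu_m'),\qquad\mu_l'=\mu_l\ \text{ for }l\in J,\quad\mu_l'=\bar\mu_l\ \text{ for }l\notin J.
\]
By the definition of the double, $\mu\mapsto\bar\mu$ commutes with these operations. The relations~\eqref{eq:su} follow, so $M$ is a $\Su_\lambda(\cP)$-algebra. Let $s:F\to M$ be the morphism with $s(x_i)=y_i$. Then $\overline{s(f)}=f$, and therefore
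\begin{equation}\label{eq:s}
s\big(p_J(f_1,\dots,f_m)\big)=p(f_1',\dots,f_m'),\qquad f_l'=s(f_l)\ \text{ for }l\in J,\quad f_l'=f_l\ \text{ for }l\notin J.
\end{equation}
Let $s_c(f)$ be the component of $s(f)$ of degree $\{c\}$ in the $y_i$. Summing Eq.~\eqref{eq:s} over $J$ shows that $s_c:F\to\mathbb F$ is a derivation of $\cP$-algebras. Extend it to a derivation of $\mathbb F$ that kills the $y_i$.

Let $r=\sum p(f_1,\dots,f_m,y_C)$ map to zero in $G(I;C)$. Choose $c\in C$ and put
\[
\hat r=\sum p_{\{c\}}(f_1,\dots,f_m,x_C)\in F(I\sqcup C).
\]
By Eq.~\eqref{eq:model}, $\iota_\lambda(\hat r)=0$, so $\hat r=0$. By Eq.~\eqref{eq:s}, $s(\hat r)=\sum p(f_1,\dots,f_m,x_{C\sm\{c\}},y_c)$. Applying $s_{c'}$ for all $c'\in C\sm\{c\}$ turns this element into $r$. Hence $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
We identify $F$ with its image in $\cP\otimes W_\lambda$, which is closed by Lemma~\ref{le:closed}. For each $B\neq\emptyset$ choose $b\in B$, and let $\ell_B\in W_\lambda(B)$ be the indicator function of the words whose last letter is $\{b\}$.

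Expand a left-normed commutator $[\cdots[b,b_2],\dots,b_k]$ of the elements of $B$ as a combination of words with one-element letters. The resulting linear form vanishes on $W_\lambda^+(B)$, because Lie polynomials are orthogonal to shuffle products~\cite{Re}. Its value on $\ell_B$ is $\pm1$, because exactly one of its words ends with $b$. So we may choose $L(B)$ to contain $\ell_B$. Put $\ell_\pi=\prod_{B\in\pi}\ell_B$.

We first show that $g\ell_\pi\in F$ for $g\in\Phi(\pi)$, by induction on the number of blocks. Consider the part of $g\ell_\pi$ supported on the words with last letter $J$. It vanishes unless $J$ meets each block in its chosen element or not at all. In that case let $\pi'$ be the set of the blocks disjoint from $J$, and put $C=\ul{\pi\sm\pi'}\supseteq J$. The value of $g\ell_\pi$ at $wJ$ is then $g\,\ell_{\pi'}(w|_{\ul{\pi'}})$. By Eq.~\eqref{eq:mono}, we can write $g=\sum p(g_1,\dots,g_m,x_C)$ with $g_l\in\Phi(\sigma_l)$ and $\pi'=\sigma_1\sqcup\dots\sqcup\sigma_m$. So the part in question is
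\[
\sum p_J(g_1\ell_{\sigma_1},\dots,g_m\ell_{\sigma_m},x_C),
\]
which lies in $F$ by the induction hypothesis.

We now prove that $(H_n)$ implies $(H_{n+1})$. Let $I=\ul\pi$ have $n$ elements. There is nothing to prove for $C=\emptyset$. Let $C\neq\emptyset$, let the $g_a\in\Phi(\pi)$ be linearly independent modulo $\Phi^+(\pi)$, and suppose that $\sum_ap_a(g_a,x_C)\in\Phi^+(\pi;C)$.

Multiply this relation by $\ell_\pi$ and apply Lemma~\ref{le:const}. We find that, in $\mathbb F(I;C)$, the element $\sum_ap_a(g_a\ell_\pi,y_C)$ is a combination of monomials with at least two factors from $F$. Regard $V=F(I)/F^+(I)$ as an algebra with zero products. The projection $F\to V$ induces a map $\mathbb F(I;C)\to\cP(C\sqcup\slot)\otimes V$ that kills all such monomials. Hence
\[
\sum_ap_a\otimes[g_a\ell_\pi]=0.
\]
If $0\neq g\in\Phi(\pi)$, then $g\ell_\pi$ is its own leading term. By Theorem~\ref{thm:free}(a), it can lie in $F^+(I)$ only if $g\in\Phi^+(\pi)$. So the classes $[g_a\ell_\pi]$ are linearly independent, and all the $p_a$ vanish.
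\end{proof}

Together with Lemma~\ref{le:first}, Theorems~\ref{thm:suff} and~\ref{thm:nec} prove the equivalence of (a), (b) and (c) in Theorem~\ref{thm:main}.

\subsection{Consequences for Manin products}

\begin{coro}\label{co:iter}
If $\cP$ is saturated, then so are $\BSu(\cP)$ and $\TSu(\cP)$.
\end{coro}

\begin{proof}
The injective morphism $\iota_{(\lambda,0)}$ factors through the morphism $\iota_0$ of the operad $\Su_\lambda(\cP)$. Now apply Theorem~\ref{thm:nec}.
\end{proof}

\begin{coro}\label{co:manin}
Let $\cP$ be a finitely generated binary quadratic operad. Each of the natural maps
\[
\op{PreLie}\bullet\cP\to\op{Zinb}\circ_S\cP,\qquad\op{PostLie}\bullet\cP\to\op{ComTriDend}\circ_S\cP
\]
is an isomorphism if and only if $\cP$ is saturated. In that case every iterated black product of $\cP$ with $\op{PreLie}$ and $\op{PostLie}$ equals the corresponding iterated Segre product. These Segre products are therefore quadratic and coincide with the Manin white products.
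\end{coro}

\begin{proof}
By Eq.~\eqref{eq:bbgn}, the iterated black products are the operads $\Su_\Lambda(\cP)$. They are generated in arity two, where $\iota_\Lambda$ is bijective. So the image of $\iota_\Lambda$ is the iterated Segre product, and Theorems~\ref{thm:suff} and~\ref{thm:nec} apply. Finally, the Manin white product is the quadratic part of the Segre product~\cite{DGK}.
\end{proof}

For $N=3$, saturation says only that $\circ_1:\cP(2)\otimes\cP(2)\to\cP(3)$ is injective. So this is the exact condition for the two black products to agree with the quadratic white products under the natural maps. In characteristic zero, it is equivalent to the Dong property of the Koszul dual $\cP^!$~\cite{KS1,KS2}.

If we take $\cP$ to be the associative operad and $\Lambda=(0,0)$, then $\iota_\Lambda$ factors through $\op{Dend}\otimes\op{Dend}$, and we recover Foissy's embedding~\cite{Fo}.

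\begin{coro}
Let $\cP$ be saturated with finite-dimensional components. Let $h(t)$ be the compositional inverse of $f_\cP(t)=\sum_n\dim\cP(n)\,t^n/n!$. Then the inverses of $f_{\BSu(\cP)}$ and $f_{\TSu(\cP)}$ are $t\,h'(t)$ and $h(2t)-h(t)$ respectively.
\end{coro}

\begin{proof}
The algebra $F=\Su_\lambda(\cP)$ is free with constants. Let $y(t)$ and $z(t)$ be the series of $F$ and of its generators, so that $y=f_\cP(z)$. Sorting words by their last letter gives $F(I)\cong\bigoplus_JF(I\sm J;J)$, by Eq.~\eqref{eq:model} and the proof of Lemma~\ref{le:closed}. Thus $y=tf_\cP'(z)$ if $\lambda=0$, and $y=f_\cP(z+t)-f_\cP(z)$ if $\lambda=1$. Substitute $z=h(y)$ and solve for $t$.
\end{proof}

\section{Rota-Baxter operators}\label{sec:rb}

We now show that the same criterion decides whether Rota's theorem extends to $\cP$-algebras.

The operad $\RB_\lambda(\cP)$ is generated by $\cP$ and a unary operation $R$, subject to
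\begin{equation}\label{eq:rb}
p(Ra_1,\dots,Ra_m)=R\sum_Jp(a_1^J,\dots,a_m^J),\qquad a_l^J=a_l\ \text{ for }l\in J,\quad a_l^J=Ra_l\ \text{ for }l\notin J.
\end{equation}
The sum is over the $\lambda$-letters $J\subseteq[m]$. For binary $\cP$ this is the operad of~\cite[Section~5]{BBGN}. The morphism $\rho_\lambda:\RB_\lambda(\cP)\to\cP\otimes\RB_\lambda(\op{Com})$ lets $R$ act on the second factor. The morphism $\Su_\lambda(\cP)\to\RB_\lambda(\cP)$, given by $p_J\mapsto p(a_1^J,\dots,a_m^J)$, is injective~\cite{GK1,GK2}.

\begin{theorem}
Let $\lambda\in\{0,1\}$. The morphism $\rho_\lambda$ is injective in arities $\leq N$ if and only if $\cP$ is $N$-saturated.
\end{theorem}

\begin{proof}
The restriction of $\rho_\lambda$ to $\Su_\lambda(\cP)$ factors through $\iota_\lambda$, since $W_\lambda=\Su_\lambda(\op{Com})$. So the condition is necessary by Theorem~\ref{thm:nec}. Assume now that $\cP$ is $N$-saturated.

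\smallskip\noindent{\it The model.}
Let $H(I)$ have as basis the finite sequences of disjoint, possibly empty, sets with union $I$. The empty sequence is the unit for the product
\begin{equation}\label{eq:qsh}
(uJ)(vK)=\big(u\,(vK)\big)J+\big((uJ)\,v\big)K+\lambda\,(uv)(J\cup K).
\end{equation}
This product is commutative and associative, and deconcatenation $\Delta$ is multiplicative~\cite{GuK,Ho}. Let $\cO\subseteq H$ be the subalgebra spanned by the sequences that do not begin with $\emptyset$. The spaces $\bigoplus_{S\subseteq I}\cO(I\sm S)\,x_S$, for $I\neq\emptyset$, form a commutative Rota-Baxter algebra of weight $\lambda$, with $R(ux_S)=uS$. Note that $R$ is injective and takes values in the summands with $S=\emptyset$.

Let $F$ be the free multilinear $\RB_\lambda(\cP)$-algebra on the $x_i$. Tensoring the model with $\cP$ gives a morphism $\rho:F(I)\to\bigoplus_SG(I\sm S;S)$, which factors through $\rho_\lambda$. It suffices to show that $\rho$ is injective. By Eq.~\eqref{eq:rb}, $A=\rho(RF)$ is a subalgebra of $\cP\otimes\cO$. Since $F$ is generated over $\cP$ by $RF$ and the $x_i$, the components of $\rho(f)$ lie in the spaces $A(I\sm S;S)$.

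\smallskip\noindent{\it The algebra $A$ is closed.}
Let $D_J$ delete the last entry of a sequence if that entry is $J$, and be zero otherwise. Then $D_J\,\rho(Rf)$ is the component of $\rho(f)$ in $A(I\sm J;J)$. By Eq.~\eqref{eq:qsh}, for $a$ and $b$ of degrees $I_1$ and $I_2$,
\[
D_J(ab)=(D_Ja)\,b+a\,(D_Jb)+\lambda\,(D_{J\cap I_1}a)(D_{J\cap I_2}b).
\]
Hence $D_JA(I;C)\subseteq A(I\sm J;C\sqcup J)$.

Multiplication $H(\emptyset)\otimes\cO\to H$ is bijective, being unitriangular with respect to the number of initial empty entries. So the counit of $H(\emptyset)$ defines an algebra retraction $\eta:H\to\cO$. If a form $\xi$ on $\cO(B)$ vanishes on $\cO^+(B)$, then $\partial_\xi=(\id\otimes\xi\eta)\Delta$ preserves $\cO$ and is a derivation along $B$ that extends $\xi$. It is a linear combination of composites of the $D_J$, so $A$ is closed. By Theorem~\ref{thm:free}, $A$ is free with constants on a subspace $Z$.

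\smallskip\noindent{\it Injectivity.}
We use induction on $|I|$. Let $U\subseteq F(I)$ be spanned by the elements $p(Rf_1,\dots,Rf_m,x_C)$ with $C\neq\emptyset$. By the induction hypothesis, $RF\cong A$ in smaller degrees. So $U$ is a quotient of $\bigoplus_{C\neq\emptyset}\free Z(I\sm C;C)$, and $\rho$ embeds $U$ in the summands with $S\neq\emptyset$.

Eq.~\eqref{eq:rb} and induction on the number of occurrences of $R$ give $F(I)=\sum_{j\geq0}R^jU$. Suppose that $\rho(\sum_jR^ju_j)=0$ with $u_j\in U$. The summands with $S\neq\emptyset$ show that $u_0=0$. Since $R$ is injective in the model, we can cancel it and repeat. So all the $u_j$ vanish.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section*{Appendix: examples}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The examples below show how the criterion is checked and that its parts are distinct. We assume here that $\bfk$ has characteristic zero.

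\subsection*{{\rm A.1.} Operads with the PBW property}

Put $\partial\cP(I)=\cP(I\sqcup\slot)$. Khoroshkin~\cite{Kh} proved that the enveloping algebras of $\cP$-algebras have the PBW property if and only if $\partial\cP$ is a free right $\cP$-module. He checked this for $\op{Com}$, $\op{Ass}$, $\op{Lie}$, $\op{PreLie}$, $\op{Zinb}$ and the operad of two compatible Lie brackets.

\begin{prop}\label{pp:pbw}
If $\partial\cP\cong U\circ\cP$ is a free right $\cP$-module, then $\cP$ is saturated.
\end{prop}

\begin{proof}
Let $F=\Su_0(\cP)$. By Eq.~\eqref{eq:su}, $F(I)$ is spanned by the elements $p_{\{c\}}(f_1,\dots,f_m,x_c)$, and we may take $p\in U$. So $F(I)$ is a quotient of
\[
\bigoplus_{c\in I}\ \bigoplus_{\ul\pi=I\sm\{c\}}U(\pi)\otimes\bigotimes_{B\in\pi}F(B).
\]
By induction, $F(B)\subseteq\cP(B)\otimes W_0(B)$. Multiplication $\bigotimes_BW_0(B)\to W_0(I\sm\{c\})$ is injective, and $\partial\cP=U\circ\cP$. So the displayed space injects into $\cP(I)\otimes W_0(I)$. Thus $\iota_0$ is injective, and Theorem~\ref{thm:nec} applies.
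\end{proof}

A saturated operad can have $\Phi(\pi)\neq\Phi^+(\pi)$ for several blocks. Take ternary generators $a,b$ and binary generators $q,q'$ without symmetries, with the relation
\[
a(x_1,x_2,q'(x_3,x_4))=b(q(x_1,x_2),x_3,x_4).
\]
In each relabeling, the leading term for the graded path-lexicographic order is a left comb, and these terms do not overlap. So $\partial\cP$ is free by the Gr\"obner basis criterion of~\cite{Kh}. For $\pi=\{\{1,2\},\{3,4\}\}$, the common value of the two sides lies in $\Phi(\pi)$. It is not in $\Phi^+(\pi)$, whose elements involve no ternary generator.

\subsection*{{\rm A.2.} The Poisson operad}

This operad does not have the PBW property~\cite{Kh}. We use a different sufficient condition.

\begin{prop}
Suppose that, for each $B$, the compositions $\cP(Y\sqcup\slot)\otimes\cP(B)\to\cP(Y\sqcup B)$ have left inverses $r$ that commute with substitutions in the variables $Y$. Then $\cP$ is saturated.
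\end{prop}

\begin{proof}
The operad is cancellative, so it suffices to show that $\Phi(\pi)$ is spanned by the composites $p((q_B)_{B\in\pi})$ with $q_B\in\cP(B)$. Let $g\in\Phi(\pi)$, and let $B\neq B'$ be blocks. By induction, $g\in\Phi(\pi\sm B;B)$ is obtained by substituting operations on all the blocks other than $B$. Hence so is $r(g)$. Since $g\in\Phi(\pi\sm B';B')$, it factors through an operation on $B$. So $g$ is the composite of $r(g)$, which has the required form.
\end{proof}

For $\op{Poisson}$, fix $b\in B$ and use a basis of products of Lie monomials, in which the factor containing $b$ is written as $\mathrm{ad}_{i_1}\cdots\mathrm{ad}_{i_k}x_b$. Let $K$ be spanned by the products of two kinds: those in which another factor involves both $B$ and $Y$, and those in which $i_s\in B$ and $i_t\in Y$ for some $s<t$. By the Leibniz rule, $K$ is preserved when a product or a bracket is substituted for a variable in $Y$.

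Let $\mu$ be a Poisson monomial and $\mathrm{ad}_w$ a composite of adjoint operators, in complementary sets of variables from $Y$. Let $\ell_1\cdots\ell_j$ be a product of Lie monomials on $B$, with $b$ in $\ell_1$. Modulo $K$, the composite of $\mu\cdot\mathrm{ad}_w(x_\ast)$ with $\ell_1\cdots\ell_j$ is $\mu\cdot\mathrm{ad}_w(\ell_1)\,\ell_2\cdots\ell_j$. So composition is bijective modulo $K$, and its inverse provides $r$. Hence $\op{Poisson}$ is saturated.

\subsection*{{\rm A.3.} Operads that are not cancellative}

The operads of Perm, Leibniz and diassociative algebras are not $3$-saturated, since each has an identity $p\circ_\ast q=0$ with nonzero binary $p$ and $q$.

The alternative operad $\op{Alter}$ is $3$-saturated, because it maps onto $\op{Ass}$ bijectively in arity two. By Kleinfeld's theorem~\cite{ZSSS}, the associator $([x,y]^4,z,t)$ vanishes in alternative algebras. The associator and the linearization of $[x,y]^4$ are both nonzero, so $\op{Alter}$ is not $10$-saturated. Therefore $\op{PreLie}\bullet\op{Alter}$ is the Manin white product of $\op{Zinb}$ and $\op{Alter}$, while the Segre product $\op{Zinb}\circ_S\op{Alter}$ is not quadratic.

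\subsection*{{\rm A.4.} A cancellative operad that is not saturated}

Let $\cP$ be the operad of the multilinear maps on $V=\bfk^3$ generated by the cross product. They are equivariant for $\mathfrak{so}_3$, which acts absolutely irreducibly on $V$.

Let $q_1,\dots,q_k\in\cP(B)$ be linearly independent. Their joint values span a submodule of $V\otimes\bfk^k$. It has the form $V\otimes K$, and $K=\bfk^k$ by independence. So $\sum_ap_a\circ_\ast q_a=0$ forces all $p_a=0$, and $\cP$ is cancellative.

The space $\cP(3)$ is spanned by the relabelings of $a\times(b\times c)=(a\cdot c)b-(a\cdot b)c$. Hence $\gamma(a,b,c)=(a\cdot b)c$ is not in $\cP(3)$, but it is symmetric modulo $\cP(3)$. Modulo $\cP(4)$, the operation $(a\cdot b)(c\times d)$ is then symmetric in $b,c$ and skew-symmetric in $c,d$, so it lies in $\cP(4)$. By the symmetry of $\gamma$, substituting a cross product in any input of $\gamma$ gives an element of $\cP(4)$.

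Take $\pi=\{\{1,2\},\{3,4\},\{5,6\}\}$ and $z_i=x_{2i-1}\times x_{2i}$. We have just seen that $g=(z_1\cdot z_2)z_3$ lies in $\Phi(\pi)$. An element of $\Phi$ on two of these blocks factors through an equivariant map $V\otimes V\to V$, which is a multiple of the cross product. So $\Phi^+(\pi)=\cP(3)(z_1,z_2,z_3)$, and this space does not contain $g$. However,
\[
g\times x_7=(z_1\cdot z_2)(z_3\times x_7)\in\Phi^+(\pi;\{7\}).
\]
Thus $\cP$ is not $7$-saturated, and none of the morphisms in Theorem~\ref{thm:main} is injective for it.

\end{document}
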